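\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\supp}{\mathrm{supp}}

\title{Splitting and Colouring the Maximal Antichains\\ of Countable Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a countable cut-free poset in which no maximal antichain splits. This
solves a problem of Erd\H{o}s and Soukup. In a finite cut-free poset, by contrast,
every maximal antichain splits. The elements of our poset are finite words, compared at
their first difference, and the poset can be made either loose or two-dimensional. We
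also give, in ZFC, a poset of size continuum that is loose in both directions and has
no splitting maximal antichain. Finally, we show that the three-colour theorem of
Duffus, Kierstead and Trotter has no countable analogue with any finite number of
colours: every finite colouring of the countable generic poset has an infinite
monochromatic maximal antichain.
\end{abstract}

\section{Introduction}
Every element of a poset is comparable with some member of any given maximal antichain.
In the finite case this covering property has two well-known refinements. The first
concerns {\em splitting}: if the poset has no cut points, the antichain can be divided
into two parts, so that every element lies above the first part or below the
second~\cite{AEG95}. The second concerns {\em colouring}: three colours can be assigned
to the elements so that no maximal antichain with more than one member is
monochromatic~\cite{DKT91}.

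Neither result extends to infinite posets by compactness, because an infinite maximal
antichain cannot be recognized inside a finite subposet. Indeed, it has long been known
that a particular maximal antichain of a countable cut-free poset may fail to split.
One could still hope that a carefully chosen antichain always does. Erd\H{o}s and Soukup
proved this under an additional hypothesis, called looseness, on both the poset and its
dual. They left open whether there is a countable cut-free poset with no splitting
maximal antichain at all~\cite{ES07,Sou08}.

This paper answers their question, and treats the countable case of the colouring
theorem as well. Our results are the following:
\begin{itemize}
\item There is a countable cut-free poset in which no maximal antichain splits. The
      example is explicit and it is loose, so the theorem of Erd\H{o}s and Soukup needs
      its hypothesis in both directions, even for cut-free posets. A variant of the
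      example is the intersection of two linear orders.

\item Countability cannot be dropped from that theorem either. With no assumption beyond
      ZFC, there is a poset of size $2^{\aleph_0}$ that is loose in both directions
      and has no splitting maximal antichain.

\item Whenever the countable generic poset is coloured with finitely many colours, one
      of the colour classes contains a maximal antichain of the whole poset. To our
      knowledge, no countable poset with infinite maximal antichains of this
      unavoidable kind has been exhibited before.
\end{itemize}
Section~\ref{problem} states the problems and reviews earlier work, and
Section~\ref{approach} explains the ideas informally. Section~\ref{words} defines the
poset of words, whose properties are proved in Section~\ref{properties}. The uncountable
example is given in Section~\ref{uncountable} and the colouring theorem in
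Section~\ref{colouring}. Section~\ref{discussion} discusses the limits of the results.

\section{The Problem of Infinite Antichains}\label{problem}
We begin with the necessary terminology and then describe what was known.

\subsection{The Problem}
Let $P$ be a poset. We write $p\parallel q$ if neither $p\le q$ nor $q\le p$. For
$X\subseteq P$ we put
\[
X\up=\{p\in P \mid p\ge x \mbox{ for some } x\in X\},\qquad
X\dn=\{p\in P \mid p\le x \mbox{ for some } x\in X\}.
\]
Moreover, $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$. Braces around a single
element are omitted in this notation.

\begin{definition}
A {\em splitting} of $P$ is a pair $(B,C)$ of disjoint subsets of $P$ such that
$B\cup C$ is an antichain and $P=B\up\cup C\dn$. In this case $B\cup C$ is a maximal
antichain, and we say that it {\em splits}.
\end{definition}

\begin{definition}
A poset is {\em cut-free} if, whenever $x<y<z$, there is an element $y'$ such that
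$x<y'<z$ and $y'\parallel y$. Equivalently, there are no $x<y<z$ with
$[x,z]=[x,y]\cup[y,z]$.
\end{definition}

\begin{example}
The chain of integers has no splitting, since one point cannot serve both the elements
above it and those below it. This chain is not cut-free. If every integer is replaced by
two incomparable copies, the poset becomes cut-free, and the two copies of $0$ form an
antichain that splits.
\end{example}

The problem of Erd\H{o}s and Soukup asks, in effect, whether the obstruction in the first
half of this example can survive in a countable poset without cut points. Their partial
answer uses the following notion:

\begin{definition}
A poset $P$ is {\em loose} if, for every finite $F\subseteq P$ and every
$x\in P\setminus F\up$, there is an element $y>x$ that is incomparable with all members
of $F$. We call $P$ {\em doubly loose} if both $P$ and its dual are loose.
\end{definition}

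The colouring problem is simpler to state. Call a maximal antichain {\em nontrivial} if
it has at least two members. Can every countable poset be coloured with finitely many
colours so that no nontrivial maximal antichain is monochromatic?

\subsection{The Existing Results}
The splitting property was introduced by Ahlswede, Erd\H{o}s and Graham~\cite{AEG95}. In
the form given in~\cite{ES07}, their theorem says that every maximal antichain of a
finite cut-free poset splits. Infinite posets were first studied by
Erd\H{o}s~\cite{E97}, and Ahlswede and Khachatrian~\cite{AK00} found a countable
cut-free poset with a maximal antichain that does not split.

The closest earlier work is that of Erd\H{o}s and Soukup~\cite{ES07}, surveyed
in~\cite{Sou08}. They proved that a maximal antichain of a cut-free poset splits if it
satisfies suitable finiteness conditions. They also proved that every countable doubly
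loose poset has a splitting maximal antichain. In the opposite direction, they obtained
an uncountable example with no splitting maximal antichain, using an additional
set-theoretic hypothesis. The countable cut-free case remained open.

On the colouring side, two colours do not suffice for finite posets~\cite{DSSW91}, while
three always do, by the theorem of Duffus, Kierstead and Trotter~\cite{DKT91}. Duffus and
Goddard~\cite{DG96} studied products of chains in which monochromatic maximal chains and
antichains cannot be avoided. For maximal {\em chains} the countable case is settled
positively: Duffus, R\"odl, Sauer and Woodrow~\cite{DRSW92} showed that two colours
suffice for every countable poset. We will see that antichains behave quite differently.

The proofs below are independent of all these theorems, except for one remark in
Section~\ref{discussion}.

\section{The Approach}\label{approach}
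Suppose that $(B,C)$ is a splitting and that $c\in C$. Every element strictly above $c$
must then lie above some member of $B$, and that member must be incomparable with $c$.
Cut-freeness supplies a candidate for each element separately. It does not guarantee
that the candidates can be chosen to form an antichain.

Consider therefore a point $o$ with upper bounds $u_0,u_1,\ldots$ and, next to it, a
descending chain $t_0\succ t_1\succ\cdots$ in which $t_m$ is below $u_n$ exactly when
$m\ge n$. Each $u_n$ has a lower bound incomparable with $o$, which is all that
cut-freeness asks for. However, no single $t_m$ lies below all the $u_n$, and an
antichain contains at most one $t_m$. Thus $o$ cannot belong to $C$.

We want {\em every} element to be in the position of $o$. To achieve this we replace
each of the other points by a new copy of the configuration, and repeat. The elements
that remain are described by finite words, and they are compared at the first level at
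which they differ. Iterated substitution of this kind was used for finite digraphs by
Erd\H{o}s and Soukup~\cite{ES09}. Here the pattern is infinite, and we add one condition
to the comparison in order to obtain looseness.

The colouring theorem rests on a different observation. If a colour class contains no
maximal antichain, then a greedy attempt to build one gets stuck after finitely many
steps. The stuck position describes a region of the poset from which that colour is
absent. In the generic poset such regions can be intersected, provided that they are
produced in the right order. This yields an arbitrarily long sequence of regions with
pairwise different sets of colours, which is impossible.

\section{A Poset of Words}\label{words}
We first define the pattern that will be substituted into itself.

\begin{definition}
Let $Q=\{o,d\}\cup\{t_n\mid n<\omega\}\cup\{u_n\mid n<\omega\}$. The relation $\prec$
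on $Q$ consists of exactly the following pairs:
\[
\begin{array}{lll}
d\prec a      & \quad & \mbox{for all } a\ne d,\\
o\prec u_n    & & \mbox{for all } n,\\
t_m\prec t_n  & & \mbox{for } m>n,\\
t_m\prec u_n  & & \mbox{for } m\ge n.
\end{array}
\]
The elements $u_n$ are called {\em $u$-letters}. A sequence of letters is {\em plain} if
it contains no $u$-letter.
\end{definition}

The relation $\prec$ is a strict partial order. Its maximal elements are the
$u$-letters, and the letters incomparable with $o$ are precisely the $t_m$.

\begin{definition}\label{order}
Let $W$ be the set of all words $wo$, where $w$ is a finite, possibly empty, sequence of
letters from $Q\setminus\{o\}$. Positions in a word are numbered from $0$. For distinct
$p,q\in W$ let $\Delta(p,q)$ be the first position at which they differ. We write $p<q$
if, for $i=\Delta(p,q)$:
\begin{enumerate}
\item $p(i)\prec q(i)$, and
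\item the part of $p$ from position $i$ onwards is plain.
\end{enumerate}
\end{definition}

Since $o$ occurs in a word only as its last letter, no element of $W$ is a proper
initial segment of another. Hence $\Delta(p,q)$ is always defined.

\begin{example}
We have $do<t_3o<u_2o$ and $do<o<u_2o$, while $o\parallel t_3o$. The words $du_0o$ and
$o$ are incomparable, although $d\prec o$, because the former is not plain.
\end{example}

\begin{lemma}\label{poset}
The relation $<$ is a strict partial order on $W$.
\end{lemma}
\begin{proof}
Irreflexivity is part of the definition. Let $p<q<r$, and put $i=\Delta(p,q)$ and
$j=\Delta(q,r)$. We distinguish three cases.

{\em Case 1:} $i<j$. Then $\Delta(p,r)=i$ and $p(i)\prec q(i)=r(i)$. The word $p$ is
plain from position $i$ onwards, so $p<r$.

{\em Case 2:} $i=j$. Then $p(i)\prec q(i)\prec r(i)$, so $\Delta(p,r)=i$, and again
$p<r$.

{\em Case 3:} $i>j$. Then $\Delta(p,r)=j$ and $p(j)=q(j)\prec r(j)$. In positions
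$j,\ldots,i-1$ the word $p$ agrees with $q$, which has no $u$-letter there. From position
$i$ onwards $p$ is plain. Therefore $p<r$.
\end{proof}

The next lemma describes how an element is related to the rest of $W$.

\begin{lemma}\label{around}
Let $y=wo$ and let $p\in W$ be different from $y$.
\begin{enumerate}
\item Assume that $p$ begins with $w$, say $p=was$ where $a$ is a letter. Then $p>y$ iff
      $a$ is a $u$-letter, and $p<y$ iff $a=d$ and $s$ is plain.
\item Assume that $p$ does not begin with $w$, and let $q=ws\in W$. Then $p<q$ iff $p<y$.
      If $s$ is plain, then also $q<p$ iff $y<p$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first part we have $\Delta(p,y)=|w|$. The letters above $o$ are the $u$-letters,
and the only letter below $o$ is $d$, so the claim follows from Definition~\ref{order}.

In the second part we have $\Delta(p,q)=\Delta(p,y)=i$ for some $i<|w|$, and
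$q(i)=y(i)$. The conditions for $p<q$ and for $p<y$ are therefore identical. If $s$ is
plain, then $q$ is plain from position $i$ onwards exactly when $y$ is. This gives the
last claim.
\end{proof}

\section{Properties of $W$}\label{properties}
We now show that $W$ is cut-free and loose, and that it nevertheless has no splitting.

\begin{lemma}\label{cutfree}
The poset $W$ is cut-free.
\end{lemma}
\begin{proof}
Let $x<y<z$, with $y=wo$. If $z$ begins with $w$, then by Lemma~\ref{around} it begins
with $wu_n$ for some $n$. Otherwise put $n=0$. Let $y'=wt_no$. Since $t_n$ and $o$ are
incomparable letters, $y'\parallel y$.

If $z$ begins with $wu_n$, then $y'<z$, because $t_n\prec u_n$ and $t_no$ is plain. If
$z$ does not begin with $w$, then $y'<z$ by the second part of Lemma~\ref{around}.

If $x$ begins with $w$, then $x=wds$ with $s$ plain, and $x<y'$ because $d\prec t_n$.
If $x$ does not begin with $w$, then $x<y'$, again by the second part of
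Lemma~\ref{around}. Thus $x<y'<z$.
\end{proof}

\begin{lemma}\label{loose}
The poset $W$ is loose.
\end{lemma}
\begin{proof}
Let $F$ be finite and let $x=wo\notin F\up$. Choose $n$ larger than the subscript of
every letter that occurs in a member of $F$, and put $y=wu_no$. Then $y>x$.

Fix $f\in F$ and let $i=\Delta(f,y)$. Since $u_n$ does not occur in $f$, we have
$i\le|w|$. Hence $y$ is not plain from position $i$ onwards, and $y<f$ is impossible.

Assume that $f<y$. If $i<|w|$, then $f<x$ by Lemma~\ref{around}. If $i=|w|$, then
$f=was$, where $a\prec u_n$ and $s$ is plain. By the choice of $n$, the letter $a$ is $o$
or $d$, so $f\le x$. Both alternatives contradict $x\notin F\up$. Therefore
$y\parallel f$.
\end{proof}

\begin{lemma}\label{nosplit}
The poset $W$ has no splitting.
\end{lemma}
\begin{proof}
Assume that $(B,C)$ is a splitting. We first show that $C$ is empty.

Suppose that $c=wo\in C$. For each $n$, the word $p_n=wu_no$ is strictly above $c$.
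Since $C$ is an antichain, $p_n\notin C\dn$. Hence there is $b_n\in B$ with
$b_n\le p_n$. The sets $B$ and $C$ are disjoint and their union is an antichain, so
$b_n\parallel c$.

The word $b_n$ begins with $w$, for otherwise $b_n<p_n$ would give $b_n<c$ by
Lemma~\ref{around}. Write $b_n=was$. The letter $a$ is not $o$, because $b_n\ne c$. It
is not a $u$-letter, because then $b_n>c$. So $b_n$ and $p_n$ first differ at position
$|w|$, and $b_n<p_n$ means that $a\prec u_n$ and $s$ is plain. If $a=d$, then $b_n<c$.
The only remaining possibility is $a=t_m$ for some $m\ge n$.

As $n$ was arbitrary, $B$ contains words $wt_ms$ and $wt_{m'}s'$ with $m>m'$ and $s$
plain. The first is below the second, which is a contradiction.

Thus $C=\emptyset$ and $W=B\up$. Take any $b=wo\in B$. The word $wdo$ is strictly below
$b$, and it lies in $B\up$. This contradicts the fact that $B$ is an antichain.
\end{proof}

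The three lemmas together solve the problem of Erd\H{o}s and Soukup:

\begin{theorem}\label{main}
There is a countable poset that is cut-free and loose, and in which no maximal antichain
splits.
\end{theorem}

If we give up looseness, the example can be placed in the plane:

\begin{theorem}
There is a countable cut-free poset that is the intersection of two linear orders, and in
which no maximal antichain splits.
\end{theorem}
\begin{proof}
Declare every sequence to be plain, so that the second condition of
Definition~\ref{order} disappears. The proofs of Lemmas~\ref{poset}, \ref{around},
\ref{cutfree} and~\ref{nosplit} remain valid. The resulting order on $W$ is the
lexicographic order induced by $\prec$. Now $\prec$ is the intersection of the following
two linear orders on $Q$, each listed from bottom to top:
\[
\begin{array}{l}
d,\ o,\ \ldots,\ t_2,\ u_2,\ t_1,\ u_1,\ t_0,\ u_0\\
d,\ \ldots,\ t_2,\ t_1,\ t_0,\ o,\ u_0,\ u_1,\ u_2,\ \ldots
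\end{array}
\]
Each of them induces a linear lexicographic order on $W$, and our order is the
intersection of these two.
\end{proof}

\section{A Doubly Loose Example}\label{uncountable}
A doubly loose poset without a splitting must be uncountable~\cite{ES07}. In this section
we construct one of size $2^{\aleph_0}$. We use the classical fact that two sequences of
rationals with different limits have only finitely many values in common.

\begin{definition}
For each rational $r$, let $T_r=\{r\}\times\omega^{<\omega}$, and let $T$ be the union of
the sets $T_r$. We put $(r,\sigma)\le_T(r',\sigma')$ if $r=r'$ and $\sigma'$ is an
initial segment of $\sigma$. A {\em selector} on a nonempty open interval
$J\subseteq\mathbb{R}$ is a function $D$ with domain $\mathbb{Q}\cap J$ such that
$D(r)\in T_r$ for all $r$ in its domain.
\end{definition}

Thus $T$ is a disjoint union of trees that branch infinitely in the downward direction.

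Let $V$ be the set of all sequences $p=(q,D_1,\ldots,D_k)$, where $k\ge0$, $q\in T$ and
the $D_i$ are selectors. We identify $(q)$ with $q$, and we call $p$ an {\em upper
element} if $k\ge1$. The set $V$ has cardinality $2^{\aleph_0}$.

By a recursion of length $2^{\aleph_0}$, choose pairwise different reals $\rho(p)$, one
for each upper element $p$, so that $\rho(p)$ lies in the interval of the last selector
$D_k$ of $p$. Choose also a sequence of distinct rationals from that interval which
converges to $\rho(p)$, and let $I(p)$ be its range. Put
\[
Y(p)=\{D_k(r)\mid r\in I(p)\}.
\]
If $p$ and $p'$ are different upper elements, then $I(p)\cap I(p')$ is finite.

\begin{definition}
For $p=(q,D_1,\ldots,D_k)\in V$, let
\[
\base(p)=\{q\}\cup\bigcup_{i=1}^{k}Y(q,D_1,\ldots,D_i),\qquad
\supp(p)=\{r\mid \base(p)\cap T_r\ne\emptyset\}.
\]
We write $x\le p$ if either $x$ is an upper element and an initial segment of $p$, or
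$x\in T$ and $x\le_T e$ for some $e\in\base(p)$.
\end{definition}

This relation extends $\le_T$, and no upper element lies below an element of $T$. It is a
partial order, because $\base(p)\subseteq\base(p')$ whenever $p$ is an initial segment of
$p'$. We record three direct consequences of the definition:
\begin{enumerate}
\item[(a)] If $p$ is obtained from $x$ by appending one selector, then
      $\{p\}\dn=\{p\}\cup\{x\}\dn\cup Y(p)\dn$.
\item[(b)] If an element of $T_r$ is comparable with $p$, then $r\in\supp(p)$.
\item[(c)] The set $\base(p)$ meets each $T_r$ in a finite set. The set $\supp(p)$
      consists of one point and finitely many convergent sequences, so it is nowhere
      dense in $\mathbb{R}$.
\end{enumerate}

\begin{lemma}
The poset $V$ is doubly loose.
\end{lemma}
\begin{proof}
Let $F\subseteq V$ be finite, and let $S$ be the union of the sets $\supp(f)$ for
$f\in F$.

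Assume first that $x\notin F\up$. By (c), there is a nonempty open interval $J$ disjoint
from $S$. Obtain $y$ from $x$ by appending a selector on $J$. Then $y>x$. Let $f\in F$.
If $y\le f$, then $I(y)\subseteq\supp(f)$, contrary to the choice of $J$. If $f<y$, then
by (a) either $f\le x$ or $f\in T_r$ for some $r\in J$, and both are excluded. Hence
$y\parallel f$.

Assume now that $x\notin F\dn$. We must find $y<x$ incomparable with all members of $F$.
We distinguish two cases.

{\em Case 1:} $x$ is an upper element. Then $x$ is not an initial segment of any
$f\in F$, so $I(x)\cap S$ is finite. Take $y\in Y(x)\cap T_r$ for some
$r\in I(x)\setminus S$. By (b), this element is as required.

{\em Case 2:} $x=(r,\sigma)\in T$. Let $E$ be the set of elements of $T_r$ that belong to
$\base(f)$ for some $f\in F$. This set is finite by (c), and none of its members is
$\ge x$. Choose a child $y$ of $x$ in $T_r$ such that no member of $E$ is $\le y$. If
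$y\le f\in F$, then $y\le e$ for some $e\in E$, and so $e=y$ or $e\ge x$. If $f\le y$,
then $f$ itself belongs to $E$. All these possibilities are excluded.
\end{proof}

\begin{theorem}
There is a doubly loose poset of cardinality $2^{\aleph_0}$ in which no maximal antichain
splits.
\end{theorem}
\begin{proof}
Assume that $(B,C)$ is a splitting of $V$. We claim that every $T_r$ meets $C\dn$. If the
root of $T_r$ is not in $C\dn$, then it is above or equal to some $b\in B$, and
$b\in T_r$. A child of $b$ cannot belong to $B\up$, so it belongs to $C\dn$. This proves
the claim.

Consequently, there is a selector $D$ on $\mathbb{R}$ with all its values in $C\dn$. In
particular $C\ne\emptyset$. Choose $c\in C$, and obtain $z$ by appending $D$ to $c$. Since
$z>c$, we have $z\notin C\dn$ and $z\notin B$. By (a), every element strictly below $z$
belongs to $C\dn$, which is disjoint from $B$. Hence $z\notin B\up\cup C\dn$, a
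contradiction.
\end{proof}

\section{A Monochromatic Antichain Theorem}\label{colouring}
Let $G$ be the countable generic poset, that is, the Fra\"{\i}ss\'e limit of the finite
posets (see~\cite{Sch79}). We use only its countability and its extension property:
\begin{quote}
(E) If $L,U,I\subseteq G$ are finite, $L<U$ and $I\cap(L\dn\cup U\up)=\emptyset$, then
there is $y\in G$ such that $L<y<U$ and $y$ is incomparable with every member of $I$.
\end{quote}
Taking $L=U=\emptyset$ shows that all maximal antichains of $G$ are infinite. Throughout
the section we fix a colouring $\chi:G\to\{1,\ldots,k\}$.

\begin{definition}
A {\em frame} is a pair $(L,F)$ of finite subsets of $G$ with $F\cap L\dn=\emptyset$. Its
{\em cell} is the set of all $y$ such that $L<y$ and $y$ is incomparable with every
member of $F$. We denote by $\Gamma(L,F)$ the set of colours that occur in the cell. A
frame $(L',F')$ {\em extends} $(L,F)$ if $L\subseteq L'$ and $F\subseteq F'$.
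\end{definition}

By (E), every cell is nonempty, so $\Gamma(L,F)\ne\emptyset$. If $(L',F')$ extends
$(L,F)$, then $\Gamma(L',F')\subseteq\Gamma(L,F)$. The following lemma turns the failure
of a greedy construction into the removal of a colour.

\begin{lemma}\label{exclude}
Assume that no maximal antichain of $G$ is monochromatic. Let $(L,F)$ be a frame, and let
$y$ be an element such that $y<F$ and $y\notin L\dn$. Then $(L,F)$ has an extension
$(L',F')$ such that:
\begin{enumerate}
\item $\chi(y)\notin\Gamma(L',F')$, and
\item every $f\in F'\setminus F$ satisfies $f=y$ or $L<f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enumerate $G$ as $p_0,p_1,\ldots$ We construct increasing finite sets $K_s$ and
increasing finite antichains $A_s$ of colour $\chi(y)$, such that $(K_s,F\cup A_s)$ is a
frame. Start with $K_0=L$ and $A_0=\{y\}$.

At step $s$, put $K_{s+1}=K_s$ if $p_s\in A_s\up$, and $K_{s+1}=K_s\cup\{p_s\}$
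otherwise. Since $y<F$, we have $F\subseteq A_s\up$. Thus, if $p_s$ is added, no member
of $F\cup A_s$ is $\le p_s$. In either case $(K_{s+1},F\cup A_s)$ is a frame.

If $\chi(y)\notin\Gamma(K_{s+1},F\cup A_s)$, stop. Otherwise choose an element $a_s$ of
colour $\chi(y)$ in the cell of this frame, and put $A_{s+1}=A_s\cup\{a_s\}$. This set is
an antichain. Moreover $K_{s+1}<a_s$, so $a_s\notin K_{s+1}\dn$, and
$(K_{s+1},F\cup A_{s+1})$ is a frame.

Suppose that the construction never stops. Then $A=\bigcup_s A_s$ is a monochromatic
antichain, and each $p_s$ either lies in $A_s\up$ or is below $a_s$. Hence $A$ is
maximal, contrary to our assumption.

The construction therefore stops at some step $s$. The frame $(K_{s+1},F\cup A_s)$ has
the first property. It also has the second, because every member of $A_s$ other than $y$
was chosen above $L$.
\end{proof}

We now apply the lemma repeatedly. At each stage the earlier frames must be treated from
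the last to the first.

\begin{lemma}\label{sequence}
Assume that no maximal antichain of $G$ is monochromatic. Then there are frames
$(L_m,F_m)$, $m<\omega$, such that for all $j<m$:
\begin{enumerate}
\item $L_j\cup F_j\subseteq L_m$, and
\item $\Gamma(L_j,F_j)\not\subseteq\Gamma(L_m,F_m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $(L_0,F_0)=(\emptyset,\emptyset)$. Let $m\ge1$, and assume that the frames with
smaller index have been defined. We start from the frame
\[
(L,F)=(L_{m-1}\cup F_{m-1},\ \emptyset)
\]
and extend it once for each $j=m-1,m-2,\ldots,0$, in this order. We maintain the
invariant that $L_j<F$ when index $j$ is about to be treated. This holds initially,
since $F$ is empty.

To treat index $j$, let $I=L\setminus L_j\dn$. The set $I$ is disjoint from $L_j\dn$ by
definition, and from $F\up$ because $(L,F)$ is a frame. By the invariant and (E), there
is an element $y$ with $L_j<y<F$ that is incomparable with every member of $I$.

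We have $F_j\subseteq L$ and $F_j\cap L_j\dn=\emptyset$, so $F_j\subseteq I$. Thus $y$
belongs to the cell of $(L_j,F_j)$, and
\[
\chi(y)\in\Gamma(L_j,F_j).
\]
Furthermore $y\notin L\dn$, since every member of $L$ is either incomparable with $y$ or
lies in $L_j\dn$, and hence strictly below $y$. Lemma~\ref{exclude} therefore gives an
extension $(L',F')$ of $(L,F)$ with
\[
\chi(y)\notin\Gamma(L',F').
\]
Each member of $F'\setminus F$ equals $y$ or lies above $L$. Since $L_j<y$ and
$L_j\subseteq L$, it follows that $L_j<F'$. We replace $(L,F)$ by $(L',F')$. If $j>0$,
the invariant holds for $j-1$, because $L_{j-1}\subseteq L_j$.

Let $(L_m,F_m)$ be the frame obtained after index $0$ has been treated. The first
property holds by the choice of the initial frame. For each $j<m$, we removed a colour of
$\Gamma(L_j,F_j)$, and further extensions cannot bring it back. This proves the second
property.
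\end{proof}

\begin{theorem}\label{mono}
Every colouring of the countable generic poset with finitely many colours has an infinite
monochromatic maximal antichain.
\end{theorem}
\begin{proof}
Otherwise, Lemma~\ref{sequence} gives infinitely many pairwise different subsets
$\Gamma(L_m,F_m)$ of the finite set of colours.
\end{proof}

A {\em fibre} of a poset is a set that meets every nontrivial maximal antichain. In terms
of fibres the theorem reads as follows:

\begin{corollary}
Any finitely many fibres of $G$ have a common element.
\end{corollary}
\begin{proof}
Assume that the fibres $X_1,\ldots,X_k$ have empty intersection, and colour each element
by the least $i$ such that it does not belong to $X_i$. By Theorem~\ref{mono}, some
infinite maximal antichain has a single colour $i$. This antichain misses $X_i$, a
contradiction.
\end{proof}

\section{Discussion}\label{discussion}
The infinite antichains in Theorem~\ref{mono} are essential. Every poset can be
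$3$-coloured so that no {\em finite} nontrivial maximal antichain is monochromatic.
Indeed, finitely many such antichains remain maximal in their union, which is a finite
poset. The theorem of~\cite{DKT91} provides a suitable $3$-colouring of that union, and
compactness gives one of the whole poset. Theorem~\ref{mono} is also best possible in the
number of colours and in the size of the poset. Countably many colours trivially suffice
for a countable poset, and three suffice for a finite one.

The two splitting examples fail for different reasons. In $W$ the obstruction is finite:
once $o$ and one of the $t_m$ have been used, some $u_n$ can no longer be covered. Double
looseness excludes obstructions of this kind. In $V$ the uncovered element depends on
infinitely many choices, and there are continuum many elements to match the possible
choices. The poset $V$ is not cut-free, and we do not know whether ZFC yields an example
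that is both cut-free and doubly loose.

Finally, two dimensions are enough to prevent splitting, whereas the generic poset
contains finite posets of every dimension. The proof of Theorem~\ref{mono} uses this
richness through property (E). We leave open whether every countable poset of finite
dimension has a finite colouring without monochromatic nontrivial maximal antichains.

\end{document}
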